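\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks

\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\rnn}{\mathbb{R}^{n+1}_+}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\cd}{\mathcal{D}}
\newcommand{\ch}{\mathcal{H}}
\newcommand{\cm}{\mathcal{M}}
\newcommand{\vez}{\varepsilon}
\newcommand{\ls}{\lesssim}
\newcommand{\vhp}{H_L^{p(\cdot)}(\rn)}
\newcommand{\mhp}{H_{L,\,M}^{p(\cdot),\,\vez}(\rn)}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\begin{document}

\title{\bf\Large A Short Proof of the Molecular Characterization of
Variable Hardy Spaces Associated with Operators
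\footnotetext{2020 {\it Mathematics Subject Classification}.
Primary 42B30; Secondary 42B35, 42B25.
\endgraf {\it Key words and phrases}. variable Hardy space,
Davies-Gaffney estimate, square function, molecule, stopping time.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $L$ be an injective operator of type $\omega<\pi/2$ in $L^2(\rn)$ with a
bounded holomorphic functional calculus and Davies-Gaffney estimates, and let
$p(\cdot)\le1$ be a globally log-H\"older continuous exponent. Yang, Zhang and
Zhuo characterized the Hardy space $\vhp$ by molecules. This article gives a
short proof of their theorem, with the same range of parameters. A dyadic
stopping time splits every $f\in L^2(\rn)$ into molecular pieces whose sizes are
dominated \emph{pointwise} by the square function of $f$. The converse estimate
follows by duality from the scalar maximal theorem. No theory of variable tent
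spaces, Whitney covering or vector-valued maximal inequality is needed.
\end{abstract}

\section{Introduction}\label{s1}

The spaces $L^{p(\cdot)}(\rn)$ arise when the exponent of integrability is
allowed to depend on the point; see \cite{dhhr11} for their theory. The Hardy
spaces modelled on them are due to Nakai and Sawano \cite{ns12} and to
Cruz-Uribe and Wang \cite{cw14}, and their atomic decomposition was refined by
Sawano \cite{s13}.

A second line of research attaches a Hardy space to an operator $L$. For
constant exponents and semigroups having only Davies-Gaffney estimates,
molecular characterizations were obtained in, among other works,
\cite{hm09,hmm11,hlmmy11,dl13}. Yang and Zhuo \cite{yz16} joined the two lines
under pointwise heat kernel bounds. Yang, Zhang and Zhuo \cite{yzz18} then
replaced these bounds by Davies-Gaffney estimates. Their central result,
\cite[Theorem 3.14]{yzz18}, identifies the space $\vhp$, defined by the square
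function $S_L$, with the molecular space $\mhp$ whenever
\[
M>\frac n2\left(\frac1{p_-}-\frac12\right)
\quad\text{and}\quad \vez>\frac n{p_-}.
\]
Their results on duality, maximal functions, fractional integrals and Riesz
transforms are built on it.

The proof in \cite{yzz18} imports the atomic decomposition of variable tent
spaces from \cite{zyl14}, which follows Coifman, Meyer and Stein \cite{cms85} in
using points of global density and Whitney coverings. It also imports a
convergence theorem for that decomposition \cite{yz16}, a summation lemma
\cite[Lemma 4.1]{s13}, and the Fefferman-Stein vector-valued inequality on
$L^{p(\cdot)}(\rn)$. Lin, Yang, Yang and Yuan \cite{lyyy23} later treated ball
quasi-Banach function spaces and self-adjoint operators, again through tent
spaces and the vector-valued inequality. The recent local decomposition theorem
of Lin and Zhu \cite{lz26} also assumes that inequality.

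Here we prove \cite[Theorem 3.14]{yzz18} without these tools (see Theorem
\ref{thm} below). Write $[u]_B$ for the size of $u$ as a molecule on a ball $B$
(see \eqref{eq-size}). The theorem is reduced to two inequalities in which
$p(\cdot)$ does not appear. Every $f\in L^2(\rn)$ has an expansion $f=\sum_iu_i$
with
\begin{equation}\label{eq-A}
\sum_i[u_i]_{B_i}^\gamma\,\chi_{B_i}\ls (S_Lf)^\gamma\quad\text{on }\rn,
\end{equation}
and every expansion $f=\sum_iu_i$ in $L^2(\rn)$ satisfies
\begin{equation}\label{eq-B}
\int_{\rn}(S_Lf)^\gamma g\,dx\ls
\int_{\rn}\Big(\sum_i[u_i]_{B_i}^\gamma\,\chi_{B_i}\Big)\cm_sg\,dx
\quad\text{for all measurable }g\ge0.
\end{equation}
We apply these with $\gamma=p_-$; the operator $\cm_s$ is the $L^s$ maximal
operator with $s=2/(2-\gamma)$.

The main simplification lies in \eqref{eq-A}. The usual construction enlarges
the level sets of the square function by a maximal operator, covers them, and
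dilates the covering cubes. These enlargements must later be undone in
$L^{p(\cdot)}(\rn)$. We instead sort dyadic cubes by the part of the square
function accumulated \emph{above} them. The selected cubes then lie inside the
level sets. Since molecules have no support condition, each piece can be attached
to the ball \emph{inscribed} in its cube, and nothing has to be undone.
Convergence in $L^2(\rn)$ comes from orthogonality in the upper half-space.

The ingredients have earlier sources. The stopping rule is the one used for
martingale Hardy spaces defined by the conditional square function; see Herz
\cite{h74}, Weisz \cite{w94} and, for variable exponents, \cite{jwzw18}. Grouping
dyadic boxes under maximal cubes is familiar from Chang and Fefferman \cite{cf80}
and Frazier and Jawerth \cite{fj90}. The duality argument behind \eqref{eq-B} is
known from \cite{s13,cw14,shyy17}. We apply it directly to the tails of a
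molecule; for local spaces, \cite{lz26} already has a reconstruction theorem
under a scalar maximal hypothesis alone. Lemmas \ref{lem-S} and \ref{lem-pi} are
shortened forms of standard off-diagonal computations; compare \cite{hm09} and
\cite[Proposition 3.10 and Lemma 3.11]{yzz18}.

Section \ref{s2} fixes the hypotheses and states the only results quoted without
proof: the basic $L^2$ theory of the functional calculus (Lemma \ref{lem-fc}),
and duality and the scalar maximal theorem for variable Lebesgue spaces (Lemma
\ref{lem-var}). In Section \ref{s3}, we carry out the stopping time (Lemma
\ref{lem-stop}), prove \eqref{eq-B} and \eqref{eq-A} (Propositions \ref{pro-B}
and \ref{pro-A}), and deduce the theorem.

Our notation is as follows. We write $\nn=\{1,2,\ldots\}$, $\zz_+=\nn\cup\{0\}$,
$\rnn=\rn\times(0,\infty)$ and $\|\cdot\|_2=\|\cdot\|_{L^2(\rn)}$. The relation
$a\ls b$ means $a\le Cb$, where $C$ depends only on $n$, $L$ and the fixed
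parameters. A set $E$ has indicator $\chi_E$ and complement $E^\complement$.
Balls are open, $r_B$ is the radius of $B$, and $\alpha B$ is its concentric
dilate. We put $U_0(B):=B$ and $U_j(B):=2^jB\setminus2^{j-1}B$ for $j\in\nn$.
Finally, $\cm$ is the uncentered Hardy-Littlewood maximal operator over balls,
and $\cm_sg:=[\cm(|g|^s)]^{1/s}$.

\section{Preliminaries}\label{s2}

We collect first what is needed about the operator, and then what is needed
about the exponent.

\subsection{Assumptions on the operator $L$}

A closed, densely defined operator $L$ in $L^2(\rn)$ is of \emph{type $\omega$}
if its spectrum lies in the sector $\{|\arg z|\le\omega\}\cup\{0\}$ and
$z(zI-L)^{-1}$ is uniformly bounded outside each sector of larger angle. The two
hypotheses of \cite{yzz18} are in force from now on.

\begin{assumption}\label{as-a}
The operator $L$ is injective and of type $\omega$ for some $\omega\in[0,\pi/2)$,
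and its holomorphic functional calculus on $L^2(\rn)$ is bounded.
\end{assumption}

\begin{assumption}\label{as-b}
There are $C,c>0$ such that, for all closed $E,E'\subset\rn$ and $\tau>0$,
\[
\|\chi_{E'}e^{-\tau L}\chi_E\|_{L^2\to L^2}\le Ce^{-c\dist(E,E')^2/\tau}.
\]
\end{assumption}

For $k\in\zz_+$ and $t>0$, let $T_{k,t}:=(t^2L)^ke^{-t^2L}$. The following
consequences of Assumption \ref{as-a} are classical. For (i) and (iii), see
\cite[Section 3.4 and Theorem 5.2.6]{h06}; for (ii), see \cite{m86} or
\cite[Theorem F]{adm96}.

\begin{lemma}\label{lem-fc}
\begin{enumerate}
\item[(i)] The map $\tau\mapsto e^{-\tau L}$ is smooth in operator norm on
$(0,\infty)$. For $k\in\zz_+$, its $k$-th derivative is $(-L)^ke^{-\tau L}$, and
this has norm $\ls\tau^{-k}$.
\item[(ii)] For $k\in\nn$ and $f\in L^2(\rn)$,
\[
\int_0^\infty\left(\|T_{k,t}f\|_2^2+\|T_{k,t}^*f\|_2^2\right)\frac{dt}t
\ls\|f\|_2^2.
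\]
\item[(iii)] For $M\in\nn$, there is $c_M>0$ such that every $f\in L^2(\rn)$
equals $c_M\int_0^\infty T_{M+1,t}T_{1,t}f\,\frac{dt}t$, as an improper integral
in $L^2(\rn)$.
\end{enumerate}
\end{lemma}

It is well known that off-diagonal decay passes to $T_{k,t}$. We include a
proof, by Landau's device for estimating an intermediate derivative.

\begin{lemma}\label{lem-od}
Let $k\in\zz_+$ and $N>0$. For measurable $E,E'\subset\rn$ with
$\dist(E,E')\ge d>0$, and for $t>0$,
\[
\|\chi_{E'}T_{k,t}\chi_E\|_{L^2\to L^2}\ls(t/d)^N.
\]
\end{lemma}

\begin{proof}
We may take $E$ and $E'$ closed. Put $\phi(\tau):=\chi_{E'}e^{-\tau L}\chi_E$. It
suffices to show that $\tau^k\|\phi^{(k)}(\tau)\|\ls e^{-\beta_kd^2/\tau}$ for
some $\beta_k>0$. For $k=0$, this is Assumption \ref{as-b}. If it holds for $k$,
then Taylor's formula for $\phi^{(k)}$ on $[\tau,\tau+h\tau]$, with Lemma
\ref{lem-fc}(i) for the remainder, gives
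\[
\tau^{k+1}\|\phi^{(k+1)}(\tau)\|\ls h^{-1}e^{-\beta_kd^2/(2\tau)}+h,
\qquad 0<h\le1.
\]
The choice $h=e^{-\beta_kd^2/(4\tau)}$ completes the induction.
\end{proof}

Let $\ch:=L^2(\rnn,dy\,dt/t)$, and write $F_t:=F(\cdot,t)$. By Lemma
\ref{lem-fc}(ii) and the Cauchy-Schwarz inequality, for each $k\in\nn$ the formula
\begin{equation}\label{eq-pi}
\langle\pi_kF,v\rangle:=\int_0^\infty\langle T_{k,t}F_t,v\rangle\,\frac{dt}t,
\qquad v\in L^2(\rn),
\end{equation}
defines a bounded operator $\pi_k:\ch\to L^2(\rn)$. If $F$ and $t^2F$ belong to
$\ch$, then $\langle\pi_k(t^2F),L^*v\rangle=\langle\pi_{k+1}F,v\rangle$ for all
$v\in D(L^*)$. Since $L^{**}=L$, this means that
\begin{equation}\label{eq-Lpi}
\pi_k(t^2F)\in D(L)\quad\text{and}\quad L\pi_k(t^2F)=\pi_{k+1}F.
\end{equation}

\subsection{The spaces $L^{p(\cdot)}(\rn)$ and $\vhp$}

For a measurable $q:\rn\to(0,\infty]$, let
\[
\|h\|_{q(\cdot)}:=\inf\left\{\lambda>0:\
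\int_{\rn}(|h(x)|/\lambda)^{q(x)}\,dx\le1\right\},
\]
where $a^\infty$ is $0$ for $a\le1$ and $\infty$ for $a>1$. The space
$L^{q(\cdot)}(\rn)$ consists of those $h$ for which this is finite. Directly from
the definition, $\|h\|_{q(\cdot)}$ is monotone in $|h|$ and
\begin{equation}\label{eq-scale}
\big\||h|^\gamma\big\|_{q(\cdot)/\gamma}=\|h\|_{q(\cdot)}^\gamma,\qquad\gamma>0.
\end{equation}
Denote the essential infimum and supremum of $q$ by $q_-$ and $q_+$. A real
function $\alpha$ on $\rn$ belongs to $C^{\log}(\rn)$ if, for some constants $C$
and $\alpha_\infty$ and all $x\ne y$,
\[
|\alpha(x)-\alpha(y)|\le\frac C{\log(e+1/|x-y|)},\qquad
|\alpha(x)-\alpha_\infty|\le\frac C{\log(e+|x|)}.
\]
The next lemma is \cite[Corollary 3.2.14 and Theorem 4.3.8]{dhhr11}. In both
parts the exponent may take the value $\infty$.

\begin{lemma}[\cite{dhhr11}]\label{lem-var}
Let $q:\rn\to[1,\infty]$ be measurable and $1/q+1/q'=1$.
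\begin{enumerate}
\item[(i)] For every measurable $h\ge0$,
\[
\tfrac12\|h\|_{q(\cdot)}\le
\sup\left\{\int_{\rn}hg\,dx:\ g\ge0,\ \|g\|_{q'(\cdot)}\le1\right\}
\le2\|h\|_{q(\cdot)}.
\]
\item[(ii)] If $1/q\in C^{\log}(\rn)$ and $q_->1$, then $\cm$ is bounded on
$L^{q(\cdot)}(\rn)$.
\end{enumerate}
\end{lemma}

For $F\in\ch$ and $x\in\rn$, let
\[
AF(x):=\left[\int_0^\infty\int_{B(x,t)}|F(y,t)|^2\,
\frac{dy\,dt}{t^{n+1}}\right]^{1/2}.
\]
The \emph{square function} of $f\in L^2(\rn)$ is $S_Lf:=AF$, where
$F_t:=T_{1,t}f$. For measurable $E\subset\rn$, Fubini's theorem gives
\begin{equation}\label{eq-fub}
\|S_Lf\|_{L^2(E)}^2\ls\int_0^\infty\|T_{1,t}f\|_{L^2(E_t)}^2\,\frac{dt}t,
\qquad E_t:=\{y:\ \dist(y,E)<t\}.
\end{equation}
In particular, the sublinear operator $S_L$ is bounded on $L^2(\rn)$.

\begin{definition}[\cite{yzz18}]\label{def-H}
Let $0<p_-\le p_+\le1$. For $f\in L^2(\rn)$, put
$\|f\|_{\vhp}:=\|S_Lf\|_{p(\cdot)}$. Completing the set of those $f$ for which
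this quasi-norm is finite gives the \emph{variable Hardy space} $\vhp$.
\end{definition}

\section{Molecular characterization of $\vhp$}\label{s3}

We first decompose functions on the upper half-space, a step in which neither
$L$ nor $p(\cdot)$ plays a part. We then turn to molecules.

\subsection{A pointwise decomposition in the upper half-space}

Let $\kappa:=4\sqrt n$ and, for a ball $B$, let
$\widetilde B:=\kappa B\times(0,\kappa r_B]$.

\begin{lemma}\label{lem-stop}
For every $F\in\ch$, there are at most countably many balls $B_i$, numbers
$a_i>0$ and disjoint measurable sets $\Omega_i\subset\widetilde{B_i}$ such that
$F=\sum_iF\chi_{\Omega_i}$ in $\ch$,
\[
\|F\chi_{\Omega_i}\|_{\ch}\ls a_i|B_i|^{1/2}
\qquad\text{and}\qquad
\sum_ia_i^\gamma\chi_{B_i}\ls(AF)^\gamma\quad\text{on }\rn
\]
for each $\gamma>0$. The constants depend only on $n$ and $\gamma$.
\end{lemma}

\begin{proof}
For a half-open dyadic cube $Q$ of diameter $d_Q$, let
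\[
W_Q:=Q\times(d_Q,2d_Q],\qquad e_Q:=\|F\chi_{W_Q}\|_{\ch}^2,\qquad
\sigma(Q):=\Big(\sum_{Q'\supseteq Q}\frac{e_{Q'}}{|Q'|}\Big)^{1/2},
\]
where $Q'$ runs over dyadic cubes. The boxes $W_Q$ partition $\rnn$. If $x\in Q'$
and $(y,t)\in W_{Q'}$, then $|x-y|<t$ and $t^n\le(2\sqrt n)^n|Q'|$. Hence, with
$C_0:=(2\sqrt n)^{n/2}$,
\begin{equation}\label{eq-sigma}
\sigma(Q)\le C_0\,AF(x)\qquad\text{for every }x\in Q.
\end{equation}

For $k\in\zz$, let $\cd_k:=\{Q:\ 2^k<\sigma(Q)\le2^{k+1}\}$. Since
$\sigma(Q)^2\le\|F\|_{\ch}^2/|Q|$, the cubes of $\cd_k$ have bounded size. So each
lies in a maximal cube of $\cd_k$, and these maximal cubes are disjoint. Our
indices are the pairs $i=(k,P)$ with $P$ maximal in $\cd_k$. Let $B_i$ be the
ball inscribed in $P$, and put
\[
a_i:=2^k,\qquad
\Omega_i:=\bigcup_{Q\in\cd_k,\ Q\subseteq P}W_Q
\subset P\times(0,2d_P]\subset\widetilde{B_i}.
\]
The sets $\Omega_i$ are disjoint and cover every $W_Q$ with $e_Q>0$. Thus
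$F=\sum_iF\chi_{\Omega_i}$ is an orthogonal expansion in $\ch$.

The dyadic cubes containing a point $x$ are nested. The sum of $e_Q/|Q|$ over
finitely many cubes of $\cd_k$ containing $x$ is therefore at most
$\sigma(Q_0)^2\le4^{k+1}$, where $Q_0$ is the smallest of them. Consequently,
\[
\|F\chi_{\Omega_i}\|_{\ch}^2
=\int_P\sum_{Q\in\cd_k,\ Q\subseteq P}\frac{e_Q}{|Q|}\chi_Q(x)\,dx
\le4^{k+1}|P|\ls a_i^2|B_i|.
\]

Finally, for each $k$, a point $x$ lies in at most one ball $B_{(k,P)}$. If it
lies in one, then $2^k<C_0AF(x)$ by \eqref{eq-sigma}. Hence
\[
\sum_ia_i^\gamma\chi_{B_i}(x)\le\sum_{k:\ 2^k<C_0AF(x)}2^{k\gamma}
\le\frac{C_0^\gamma}{1-2^{-\gamma}}\,[AF(x)]^\gamma.\qedhere
\]
\end{proof}

\subsection{Molecules and the square function}

Fix $M\in\nn$ and $\vez>0$. For $u$ in the range of $L^M$ and a ball $B$, let
\begin{equation}\label{eq-size}
[u]_B:=\max_{0\le k\le M}\ \sup_{j\in\zz_+}\
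2^{j\vez}|2^jB|^{-1/2}\big\|(r_B^2L)^{-k}u\big\|_{L^2(U_j(B))}.
\end{equation}
In this notation, \cite[Definitions 3.5 and 3.7]{yzz18} read as follows.

\begin{definition}\label{def-mol}
Let $0<p_-\le p_+\le1$. A \emph{$(p(\cdot),M,\vez)_L$-molecule} associated with
$B$ is a function $m$ in the range of $L^M$ with
$[m]_B\le\|\chi_B\|_{p(\cdot)}^{-1}$. A \emph{molecular representation} of $f$ is
a series $f=\sum_i\lambda_im_i$, convergent in $L^2(\rn)$, in which
$\lambda_i\in\mathbb C$, each $m_i$ is such a molecule associated with a ball
$B_i$, and
\[
\mathcal A(\{\lambda_i\},\{B_i\}):=
\bigg\|\bigg\{\sum_i\bigg[\frac{|\lambda_i|\chi_{B_i}}
{\|\chi_{B_i}\|_{p(\cdot)}}\bigg]^{p_-}\bigg\}^{1/p_-}\bigg\|_{p(\cdot)}<\infty.
\]
Let $\|f\|_{\mhp}$ be the infimum of $\mathcal A$ over the molecular
representations of $f$. Completing, in this quasi-norm, the set of functions
that have such a representation gives the \emph{molecular Hardy space} $\mhp$.
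\end{definition}

We begin with the decay of the square function of a molecule.

\begin{lemma}\label{lem-S}
Let $\vez>n/2$ and $\theta:=\min\{\vez,\,2M+n/2\}$. If $[u]_B<\infty$, then
\[
\|S_Lu\|_{L^2(U_j(B))}\ls2^{-j\theta}|2^jB|^{1/2}[u]_B,\qquad j\in\zz_+.
\]
\end{lemma}

\begin{proof}
By homogeneity, assume that $[u]_B|B|^{1/2}=1$. Put $b:=(r_B^2L)^{-M}u$. Summing
over annuli in \eqref{eq-size} gives, for $v\in\{u,b\}$ and $R\in\{1,2,4,\ldots\}$,
\begin{equation}\label{eq-tail}
\|v\|_2\ls1\qquad\text{and}\qquad
\|v\chi_{(RB)^\complement}\|_2\ls R^{n/2-\vez}.
\end{equation}
The case $j\le2$ thus follows from the $L^2$ boundedness of $S_L$.

For $j\ge3$, put $R:=2^{j-3}$, $\chi:=\chi_{(RB)^\complement}$ and
$\eta(t):=\min\{1,t/(Rr_B)\}^{2M+1}$. Let $E:=U_j(B)$, with $E_t$ as in
\eqref{eq-fub}. If $t\le Rr_B$, then $\dist(E_t,RB)\ge Rr_B$. Split
$v=v\chi+v\chi_{RB}$. To the second term, apply Lemma \ref{lem-od} when
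$t\le Rr_B$ and Lemma \ref{lem-fc}(i) otherwise. This gives
\[
\|T_{k,t}v\|_{L^2(E_t)}\ls\|T_{k,t}(v\chi)\|_2+\eta(t),
\qquad v\in\{u,b\},\quad t>0.
\]
For $t\le r_B$, use this with $(k,v)=(1,u)$. For $t>r_B$, use it with
$(k,v)=(M+1,b)$ and the identity $T_{1,t}u=(r_B/t)^{2M}T_{M+1,t}b$. In both cases,
\[
\|T_{1,t}u\|_{L^2(E_t)}\ls
\|T_{1,t}(u\chi)\|_2+\|T_{M+1,t}(b\chi)\|_2+(r_B/t)^{2M}\eta(t).
\]
With $t=Rr_B\tau$, the last term equals $R^{-2M}\min\{\tau,\tau^{-2M}\}$. Take
norms in $L^2(dt/t)$. By \eqref{eq-fub}, Lemma \ref{lem-fc}(ii) and
\eqref{eq-tail},
\[
\|S_Lu\|_{L^2(U_j(B))}\ls R^{n/2-\vez}+R^{-2M}\ls2^{j(n/2-\theta)}.\qedhere
\]
\end{proof}

\begin{proposition}\label{pro-B}
Let $\gamma\in(0,1]$, $s:=2/(2-\gamma)$, $M>\frac n2(\frac1\gamma-\frac12)$ and
$\vez>n/\gamma$. If $f=\sum_iu_i$ in $L^2(\rn)$ and $[u_i]_{B_i}<\infty$ for all
$i$, then \eqref{eq-B} holds.
\end{proposition}

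\begin{proof}
The hypotheses on $M$ and $\vez$ say that $\theta\gamma>n$, with $\theta$ as in
Lemma \ref{lem-S}. Consider first a single $u$ with $[u]_B<\infty$. Note that
$\gamma/2+1/s=1$ and $\|g\|_{L^s(2^jB)}\le|2^jB|^{1/s}\inf_B\cm_sg$. So H\"older's
inequality and Lemma \ref{lem-S} give
\begin{align}\label{eq-one}
\int_{\rn}(S_Lu)^\gamma g\,dx
&\le\sum_{j=0}^\infty\|S_Lu\|_{L^2(U_j(B))}^\gamma\|g\|_{L^s(2^jB)}\nonumber\\
&\ls[u]_B^\gamma\sum_{j=0}^\infty2^{-j(\theta\gamma-n)}|B|\inf_B\cm_sg
\ls[u]_B^\gamma\int_B\cm_sg\,dx.
\end{align}
Next, $S_Lf\le\sum_{i\le N}S_Lu_i+S_L(f-\sum_{i\le N}u_i)$. The last term tends to
$0$ in $L^2(\rn)$, and hence almost everywhere along a subsequence. As
$\gamma\le1$, we get $(S_Lf)^\gamma\le\sum_i(S_Lu_i)^\gamma$ almost everywhere.
Summing \eqref{eq-one} over $i$ proves \eqref{eq-B}.
\end{proof}

For the opposite direction, we check that $\pi_{M+1}$ turns the pieces in Lemma
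\ref{lem-stop} into multiples of molecules.

\begin{lemma}\label{lem-pi}
Let $M\in\nn$ and $\vez>0$. If $G\in\ch$ vanishes outside $\widetilde B$, then
$\pi_{M+1}G$ lies in the range of $L^M$ and
$[\pi_{M+1}G]_B\ls|B|^{-1/2}\|G\|_{\ch}$.
\end{lemma}

\begin{proof}
For $0\le k\le M$, let $v_k:=\pi_{M+1-k}((t/r_B)^{2k}G)$. By \eqref{eq-Lpi}, we have
$v_k\in D(L^k)$ and $(r_B^2L)^kv_k=\pi_{M+1}G$. It is therefore enough to show that
$\|v_k\|_{L^2(U_j(B))}\ls2^{-j\vez}\|G\|_{\ch}$ for all $j\in\zz_+$.

Recall that $t/r_B\le\kappa$ on $\widetilde B$. If $2^j<4\kappa$, the estimate
follows from the boundedness of $\pi_{M+1-k}$. Otherwise
$\dist(U_j(B),\kappa B)\ge2^{j-2}r_B$. Then \eqref{eq-pi}, Lemma \ref{lem-od} with
$N=\vez$, and the Cauchy-Schwarz inequality yield
\[
\|v_k\|_{L^2(U_j(B))}\ls
\int_0^{\kappa r_B}\Big(\frac t{2^jr_B}\Big)^{\vez}\|G_t\|_2\,\frac{dt}t
\ls2^{-j\vez}\|G\|_{\ch}.\qedhere
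\]
\end{proof}

\begin{proposition}\label{pro-A}
Let $M\in\nn$ and $\vez,\gamma>0$. For every $f\in L^2(\rn)$, there are at most
countably many balls $B_i$ and functions $u_i$ in the range of $L^M$, with
$[u_i]_{B_i}<\infty$, such that $f=\sum_iu_i$ in $L^2(\rn)$ and \eqref{eq-A} holds.
\end{proposition}

\begin{proof}
Let $F_t:=T_{1,t}f$. Then $AF=S_Lf$ and, by Lemma \ref{lem-fc}, $F\in\ch$ and
$f=c_M\pi_{M+1}F$. Apply Lemma \ref{lem-stop} to $F$, and put
$u_i:=c_M\pi_{M+1}(F\chi_{\Omega_i})$. Since $\pi_{M+1}$ is bounded, $f=\sum_iu_i$
in $L^2(\rn)$. By Lemma \ref{lem-pi}, $[u_i]_{B_i}\ls a_i$. The pointwise bound in
Lemma \ref{lem-stop} now gives \eqref{eq-A}.
\end{proof}

The variable exponent enters only in the last step.

\begin{theorem}[{\cite[Theorem 3.14]{yzz18}}]\label{thm}
Suppose that Assumptions \ref{as-a} and \ref{as-b} hold, and that
$p(\cdot)\in C^{\log}(\rn)$ satisfies $0<p_-\le p_+\le1$. If $M\in\nn$,
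$M>\frac n2(\frac1{p_-}-\frac12)$ and $\vez>\frac n{p_-}$, then
\[
\vhp=\mhp,
\]
and the two quasi-norms are equivalent.
\end{theorem}

\begin{proof}
Put $\gamma:=p_-$ and $s:=2/(2-\gamma)$.

Let $f\in L^2(\rn)$ with $\|S_Lf\|_{p(\cdot)}<\infty$. Take the expansion in
Proposition \ref{pro-A}, omitting zero terms, and put
$\lambda_i:=[u_i]_{B_i}\|\chi_{B_i}\|_{p(\cdot)}$ and $m_i:=u_i/\lambda_i$. Each
$m_i$ is a molecule associated with $B_i$, and \eqref{eq-A} gives
\[
\mathcal A(\{\lambda_i\},\{B_i\})\ls\|S_Lf\|_{p(\cdot)}.
\]
Thus $f=\sum_i\lambda_im_i$ is a molecular representation. (A finite sum may be
padded with zeros.)

Conversely, let $f=\sum_i\lambda_im_i$ be any molecular representation, so that
$[\lambda_im_i]_{B_i}\le|\lambda_i|/\|\chi_{B_i}\|_{p(\cdot)}$. Let $q$ be the
exponent conjugate to $p(\cdot)/\gamma\ge1$. Since $p$ is bounded away from zero,
the function $s/q=s(1-\gamma/p)$ belongs to $C^{\log}(\rn)$. Moreover,
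$0\le s/q\le s(1-\gamma)<1$. By Lemma \ref{lem-var}(ii), $\cm$ is bounded on
$L^{q(\cdot)/s}(\rn)$. By \eqref{eq-scale}, $\cm_s$ is then bounded on
$L^{q(\cdot)}(\rn)$. For $g\ge0$ with $\|g\|_{q(\cdot)}\le1$, Proposition
\ref{pro-B} and Lemma \ref{lem-var}(i) give
\[
\int_{\rn}(S_Lf)^\gamma g\,dx\ls
\Big\|\sum_i[\lambda_im_i]_{B_i}^\gamma\chi_{B_i}\Big\|_{p(\cdot)/\gamma}
\|\cm_sg\|_{q(\cdot)}\ls\mathcal A(\{\lambda_i\},\{B_i\})^\gamma.
\]
Taking the supremum over $g$, and using Lemma \ref{lem-var}(i) and
\eqref{eq-scale} once more, we obtain
$\|S_Lf\|_{p(\cdot)}\ls\mathcal A(\{\lambda_i\},\{B_i\})$.

Hence Definitions \ref{def-H} and \ref{def-mol} complete the same subspace of
$L^2(\rn)$ in equivalent quasi-norms, and the completions agree.
\end{proof}

\begin{remark}
\begin{enumerate}
\item[(i)] The expansion in Proposition \ref{pro-A} does not depend on $p(\cdot)$,
and the first half of the last proof uses only the monotonicity and homogeneity
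of $\|\cdot\|_{p(\cdot)}$. The decomposition theorem
\cite[Proposition 3.12]{yzz18} therefore holds for all $M\in\nn$, all $\vez>0$
and \emph{every measurable} exponent with $0<p_-\le p_+\le1$. Log-H\"older
continuity is used only to bound $\cm_s$ in the converse direction.
\item[(ii)] For constant $p\in(0,1]$, we have $q\equiv\infty$, and Lemma
\ref{lem-var} is unnecessary: integrate \eqref{eq-A}, and take $g\equiv1$ in
\eqref{eq-B}. This recovers the Euclidean case of the molecular characterization
of Duong and Li \cite{dl13}.
\end{enumerate}
\end{remark}

\end{document}
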